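\documentclass[10pt]{amsart}

\usepackage[top=3.5cm, bottom=2.5cm, outer=2.5cm, inner=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}
\newcommand{\p}{\mathbf{P}}
\newcommand{\e}{\boldsymbol{E}}

\begin{document}

\title{A short proof of Abramov's formula for transformed random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Forghani proved that sampling a random walk on a countable group along the iterates of a randomized Markov stopping time multiplies its asymptotic entropy by the expectation of the stopping time. We give a short proof. The entropies of both walks are the exponential decay rates of one and the same finite measure on the group along their sample paths, and the path of the second walk is sampled from the path of the first. We use neither the Poisson boundary nor a comparison of the walk at random and deterministic times.
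\end{abstract}

\maketitle

\section*{Introduction}

The asymptotic entropy $h(\mu)$ of a random walk $(G,\mu)$ goes back to Avez \cite{A72}, who defined it as the linear growth rate of the entropies of the convolution powers of $\mu$. Derriennic \cite{De80} and Kaimanovich and Vershik \cite{KV83} showed that it can be read off from a single sample path. This is Shannon's formula, recalled in Theorem~\ref{shannon} below.

\medskip

A Markov stopping time $\tau$, possibly randomized, turns $\mu$ into a new measure $\mu_\tau$, the law of the position at time $\tau$. Forghani \cite{F17} proved that if $H(\mu)$ and $\e(\tau)$ are finite, then $H(\mu_\tau)$ is finite and
\begin{equation}\label{abra}
h(\mu_\tau)=\e(\tau)\,h(\mu).
\end{equation}
This is a counterpart of Abramov's formula for induced transformations \cite{Ab59}. It covers earlier results on convex combinations of convolution powers \cite{K83} and on walks induced on subgroups of finite index \cite{HLT14}.

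We know of two proofs of \eqref{abra}:
\begin{enumerate}
\item[(i)] Forghani \cite{F17} expresses both entropies through Radon--Nikodym derivatives of the harmonic measure, and then passes to a subsequence of the sample path. This requires the theorem that the two walks have the same Poisson boundary (see \cite{F15}), which can fail without a moment condition on $\tau$ \cite{CF25}.
\item[(ii)] Zhang \cite[Section~6.3]{Z26} avoids the boundary. That proof bounds the entropy of the segment of the path between two stopping times, including the information carried by its length. The bound is applied to the minimum and the maximum of the $n$-th iterate of $\tau$ and a deterministic time, in order to compare the entropies at these two times.
\end{enumerate}

\medskip

The purpose of this note is to show that neither the boundary nor the segment estimate is needed. We keep the subsequence step of (i), but apply it to the explicit finite measure
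\[
q=\sum_{n\geq0}\frac{\mu^{*n}+\mu_\tau^{*n}}{(n+1)^2}.
\]
Along almost every sample path of either walk, $q$ agrees with the corresponding convolution power up to a polynomial factor. It can therefore replace the convolution powers in Shannon's formula for both walks at once, and \eqref{abra} follows. Finiteness of $H(\mu_\tau)$ is obtained from the same measure and Wald's identity.

Apart from the strong law of large numbers, the only result quoted in the proof is Shannon's formula. The segment estimate in (ii) does not need that formula, so this is the price of our shortcut. It is a classical statement about one walk at deterministic times, and a direct instance of Kingman's theorem \cite{Ki68}.

\medskip

The individual devices are not new. The almost sure bound on a ratio of probabilities in Lemma~\ref{common} is that of Algoet and Cover \cite[Lemma~1]{AC88}, and mixtures with polynomial weights are standard in universal coding. The measure $q$ is a sum of two damped Green functions, so Lemma~\ref{common} is related to the equality of entropy and Green speed \cite{BP94,BHM08}. Estimates like Lemma~\ref{finite} appear in \cite{EC91,F17,Z26}. The point here is to use a single measure for the two walks.

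\medskip

For completeness, the last section treats the rate of escape, for which the analogue of \eqref{abra} is also due to Forghani \cite{F17}.

\section{Preliminaries}

This section fixes the notation and recalls two standard facts about stopping times.

\subsection{Random walks on groups}
Let $\mu$ be a probability measure on a countable group $G$ with identity $e$. No assumption is made on its support. The random walk $(G,\mu)$ is the sequence
\[
x_0=e,\qquad x_n=g_1g_2\cdots g_n,
\]
where the increments $g_i$ are independent with law $\mu$. The law of $x_n$ is $\mu^{*n}$, with $\mu^{*0}=\delta_e$.

\subsection{Randomized Markov stopping times}
Let $\omega$ be an auxiliary random variable independent of the increments. A \emph{randomized Markov stopping time} is an almost surely finite measurable function $\tau=\tau(\omega;g_1,g_2,\dots)$ with values in $\{0,1,2,\dots\}$ such that each event $\{\tau=k\}$ is determined by $\omega,g_1,\dots,g_k$. Ordinary Markov stopping times correspond to a constant $\omega$. The setting of \cite{F17}, where a new auxiliary variable is revealed at each step, is covered by taking $\omega$ to be the whole auxiliary sequence.

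We write $\mu_\tau$ for the law of $x_\tau$. If $\e(\tau)=0$, then $\mu_\tau=\delta_e$ and all the results below are trivial, so we assume $\e(\tau)>0$.

The event $\{\tau\geq i\}$ is independent of $g_i$. For every function $\varphi\geq0$ on $G$, this gives \emph{Wald's identity}
\begin{equation}\label{wald}
\e\Big(\sum_{i=1}^{\tau}\varphi(g_i)\Big)=\sum_{i\geq1}\p(\tau\geq i)\,\e\big(\varphi(g_i)\big)=\e(\tau)\sum_g\varphi(g)\mu(g).
\end{equation}

\subsection{Transformed random walks}
Take independent copies $\omega_1,\omega_2,\dots$ of $\omega$, independent of the increments, and put
\[
\tau_0=0,\qquad \tau_{n+1}=\tau_n+\tau(\omega_{n+1};g_{\tau_n+1},g_{\tau_n+2},\dots).
\]
The event $\{\tau_n=k\}$, and on this event the whole history up to time $\tau_n$, is determined by $\omega_1,\dots,\omega_n$ and $g_1,\dots,g_k$. These variables are independent of $(\omega_{n+1};g_{k+1},g_{k+2},\dots)$, which has the same law as $(\omega;g_1,g_2,\dots)$. Hence the pairs $(\tau_{n+1}-\tau_n,\;x_{\tau_n}^{-1}x_{\tau_{n+1}})$ are independent copies of $(\tau,x_\tau)$. Thus $(x_{\tau_n})$ is the random walk $(G,\mu_\tau)$, and the strong law of large numbers gives
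\begin{equation}\label{lln}
\frac{\tau_n}{n}\longrightarrow\e(\tau)\qquad\text{almost surely.}
\end{equation}
In particular, $\tau_n\to\infty$.

\section{Entropy of the transformed walk}

\subsection{Asymptotic entropy}
The entropy of a probability measure $\kappa$ on $G$ is $H(\kappa)=-\sum_g\kappa(g)\log\kappa(g)$. When it is finite, the asymptotic entropy is
\[
h(\kappa)=\lim_n\frac{H(\kappa^{*n})}{n}\leq H(\kappa).
\]

\begin{thm}[Shannon's formula \cite{De80,KV83}]\label{shannon}
If $H(\kappa)<\infty$, then for almost every sample path $(y_n)$ of the random walk $(G,\kappa)$,
\[
h(\kappa)=\lim_n-\frac1n\log\kappa^{*n}(y_n).
\]
\end{thm}

This is Kingman's theorem for the sequence $-\log\kappa^{*n}(y_n)$, which has expectation $H(\kappa^{*n})$ and is subadditive because $\kappa^{*(n+m)}(gg')\geq\kappa^{*n}(g)\,\kappa^{*m}(g')$.

\subsection{Main result}

\begin{thm}[Forghani \cite{F17}]\label{main}
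Suppose that $H(\mu)<\infty$ and that $\tau$ is a randomized Markov stopping time with $\e(\tau)<\infty$. Then $H(\mu_\tau)<\infty$ and
\[
h(\mu_\tau)=\e(\tau)\,h(\mu).
\]
\end{thm}

The proof uses the measure
\[
q=\sum_{n\geq0}\frac{\mu^{*n}+\mu_\tau^{*n}}{(n+1)^2},
\]
whose total mass is $\pi^2/3<4$. For any $G$-valued random variable $z$ with law $p$,
\begin{equation}\label{ratio}
\e\left(\frac{q(z)}{p(z)}\right)=\sum_{g:\,p(g)>0}q(g)\leq4.
\end{equation}
Both of the following lemmas come from this inequality.

\begin{lem}\label{finite}
$H(\mu_\tau)\leq 4+\e(\tau)\big(H(\mu)+\log4\big)$.
\end{lem}

\begin{proof}
We have $q(x_\tau)\geq(\tau+1)^{-2}\mu^{*\tau}(x_\tau)\geq4^{-\tau}\mu(g_1)\cdots\mu(g_\tau)$. Since $\log u\leq u$,
\[
-\log\mu_\tau(x_\tau)=\log\frac{q(x_\tau)}{\mu_\tau(x_\tau)}-\log q(x_\tau)
\leq\frac{q(x_\tau)}{\mu_\tau(x_\tau)}+\sum_{i=1}^{\tau}\log\frac{4}{\mu(g_i)}.
\]
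Take expectations, using \eqref{ratio} and \eqref{wald}.
\end{proof}

\begin{lem}\label{common}
Let $\kappa$ be $\mu$ or $\mu_\tau$, and suppose that $H(\kappa)<\infty$. Then for almost every sample path $(y_n)$ of $(G,\kappa)$,
\[
h(\kappa)=\lim_n-\frac1n\log q(y_n).
\]
\end{lem}

\begin{proof}
Put $r_n=q(y_n)/\kappa^{*n}(y_n)$. The definition of $q$ gives $r_n\geq(n+1)^{-2}$. By \eqref{ratio}, the series $\sum_n r_n/(n+1)^2$ has finite expectation, so almost surely $r_n\leq(n+1)^2$ for all large $n$. Thus $\frac1n\log r_n\to0$, and Theorem~\ref{shannon} gives the claim.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}
By Lemma~\ref{finite}, $H(\mu_\tau)$ is finite. Lemma~\ref{common} therefore applies to both $(x_{\tau_n})$ and $(x_n)$. Together with \eqref{lln}, it gives almost surely
\begin{equation}\label{conclusion}
h(\mu_\tau)=\lim_n\frac{-\log q(x_{\tau_n})}{n}
=\lim_n\frac{\tau_n}{n}\cdot\frac{-\log q(x_{\tau_n})}{\tau_n}
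=\e(\tau)\,h(\mu).
\end{equation}
This proves the theorem. \qed

\subsection{Consequences}

\begin{ex}
Let $\tau=\omega$ take the value $k\geq0$ with probability $a_k$, where $\sum_k ka_k<\infty$. For $H(\mu)<\infty$, Theorem~\ref{main} becomes Kaimanovich's formula \cite{K83}
\[
h\Big(\sum_{k\geq0}a_k\mu^{*k}\Big)=\Big(\sum_{k\geq0}ka_k\Big)h(\mu).
\]
\end{ex}

\begin{rem}
Neither Lemma~\ref{common} nor \eqref{lln} requires $\e(\tau)<\infty$. If $H(\mu)$ and $H(\mu_\tau)$ are finite and $h(\mu)>0$, then \eqref{conclusion} remains valid and its left-hand side is finite. Hence $\e(\tau)<\infty$. The same line thus also proves Zhang's converse \cite[Theorem~D(1)]{Z26}.
\end{rem}

\begin{rem}
For an ordinary stopping time, $\mu_\tau(x_\tau)\geq\mu(g_1)\cdots\mu(g_\tau)$, so \eqref{wald} gives the sharper bound $H(\mu_\tau)\leq\e(\tau)H(\mu)$ of \cite{F17}. Under randomization some extra term is necessary in Lemma~\ref{finite}: for $\mu=\delta_1$ on $\mathbb Z$ we have $H(\mu)=0$, while $\mu_\tau$ is the law of $\tau$.
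\end{rem}

\section{Rate of escape}

The function $-\log q$ played the role of a length on $G$ common to the two walks. For the rate of escape, such a length is given in advance.

Let $|\cdot|:G\to[0,\infty)$ satisfy $|gg'|\leq|g|+|g'|$, as the function associated with a sub-additive gauge does. If a probability measure $\kappa$ has finite first moment $\sum_g|g|\kappa(g)$, then by Kingman's theorem \cite{Ki68,De80} there is a constant $\ell(\kappa)$, the \emph{rate of escape}, such that $|y_n|/n\to\ell(\kappa)$ for almost every sample path $(y_n)$ of $(G,\kappa)$.

\begin{thm}[Forghani \cite{F17}]
Suppose that $\mu$ has finite first moment and that $\tau$ is a randomized Markov stopping time with $\e(\tau)<\infty$. Then $\mu_\tau$ has finite first moment, and $\ell(\mu_\tau)=\e(\tau)\,\ell(\mu)$.
\end{thm}

\begin{proof}
We have $|x_\tau|\leq|e|+\sum_{i=1}^\tau|g_i|$, and the right-hand side is integrable by \eqref{wald}. By \eqref{lln}, almost surely
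\[
\ell(\mu_\tau)=\lim_n\frac{\tau_n}{n}\cdot\frac{|x_{\tau_n}|}{\tau_n}=\e(\tau)\,\ell(\mu).\qedhere
\]
\end{proof}

\end{document}
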